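\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eua}{{\mathfrak a}}
\newcommand{\eug}{{\mathfrak g}}
\newcommand{\euh}{{\mathfrak h}}
\newcommand{\eup}{{\mathfrak p}}
\newcommand{\euq}{{\mathfrak q}}
\newcommand{\eugl}{\mathfrak{gl}}
\newcommand{\eusl}{\mathfrak{sl}}
\newcommand{\euso}{\mathfrak{so}}
\newcommand{\eusp}{\mathfrak{sp}}
\newcommand{\eusu}{\mathfrak{su}}
\newcommand{\euspin}{\mathfrak{spin}}
\newcommand{\Cl}{\operatorname{C\ell}}
\newcommand{\Ric}{\operatorname{Ric}}
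\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\wedge}
\numberwithin{equation}{section}

\title[Parallel spinors of arbitrary type]
{Ricci-flat metrics with parallel spinor fields\\ of arbitrary algebraic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I show that, in every signature and for every algebraic type of spinor, the Ricci-flat condition is in involution with the condition of having a parallel spinor field. This answers a question of Bryant. For every type, I find the number of variables on which the Ricci-flat metrics depend. I also find the exact number of arbitrary functions for a large class of types, which includes all those that do not force Ricci-flatness.
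\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Special holonomy and its generality}
An irreducible Riemannian metric with a parallel spinor field is Ricci-flat, and its restricted holonomy is one of four kinds. In each case the local generality is known (see \cite{Br87,Br00}):
\begin{itemize}
\item $\mathrm{SU}(l)$ gives $2$ functions of $2l-1$ variables;
\item $\mathrm{Sp}(l)$ gives $2l$ functions of $2l+1$ variables;
\item $\mathrm{G}_2$ gives $6$ functions of $6$ variables;
\item $\mathrm{Spin}(7)$ gives $12$ functions of $7$ variables.
\end{itemize}

\subsection{Indefinite metrics}
In indefinite signature a parallel spinor need not force Ricci-flatness. Bryant~\cite{Br00} studied most spinor types in dimension at most~$6$, the pure spinors in split signature, and the null spinors in signature $(10,1)$. In every case that he completed, the Ricci-flat equations either followed from the parallel spinor condition or were in involution with it. He left open whether this is always so, and how general the solutions should be for an arbitrary type. In particular, he did not count the Ricci-flat metrics with a parallel half-spinor in signature $(5,1)$, or with a parallel null spinor in signature $(4,2)$ or $(10,1)$.

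The later work closest to these questions concerns special signatures or special types. The Lorentzian holonomy algebras were classified by Leistner~\cite{Le}. The Riemannian and Lorentzian Cauchy problems for parallel spinors were solved in \cite{AMM,BLL}. Ammann, Gl\"ockle and Kr\"oncke~\cite{AGK}, extending~\cite{AKM}, parametrized the Lorentzian metrics with a lightlike parallel spinor and compact transverse slices, and showed that their null Ricci tensor can be prescribed. Dunajski~\cite{Du} counted the Ricci-flat null-K\"ahler metrics. I know of no earlier answer for arbitrary types, whose classification is available only in low dimensions.

\subsection{Types and generality}\label{ssec:defs}
Let $V=\bbR^{p,q}$ with $n=p+q\ge4$, and let $Q$ be its quadratic form. Let $\psi$ be a nonzero element of a finite-dimensional real $\Cl(V)$-module~$S$. The module may be reducible, so complex spinors and systems of several spinors are included. Put
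\[
\euh=\{b\in\euso(V): b\cdot\psi=0\},\qquad
N=\{v\in V: v\cdot\psi=0\},\qquad k=\dim N .
\]
The subspace $N$ is totally null, and $k$ is the \emph{nullity} of~$\psi$.

A \emph{$\psi$-metric} is a germ at $w=0$ of a real-analytic metric that has a parallel spinor field of type~$\psi$. In other words, it has an orthonormal coframing whose Levi-Civita form takes values in~$\euh$. Let $\cM_r$ be the set of values at $0$ of $(R,\nabla R,\dots,\nabla^rR)$ for all $\psi$-metrics, written in such coframings. These tensors encode the $(r{+}2)$-jet of the metric up to diffeomorphism. Let $\cM^0_r$ be the corresponding set for the Ricci-flat $\psi$-metrics. The dimension of such a set means that of its Zariski closure. I say that the metrics \emph{depend on $s$ functions of $m$ variables} if this dimension is $s\,r^m/m!+O(r^{m-1})$. For an involutive system, this says that the last nonzero Cartan character is $s_m=s$.

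Let $K_0$ be the space of algebraic curvature tensors with values in~$\euh$. Let $K_r$ consist of the homogeneous polynomial maps $V\to K_0$ of degree~$r$ that are closed as $\euh$-valued $2$-forms. Let $K^0_r\subset K_r$ consist of those with zero Ricci contraction. Then $K=\bigoplus K_r$ and $K^0=\bigoplus K^0_r$ are the tableaux, with all their prolongations, of the structure equations without and with the Ricci-flat condition.

\subsection{Results}

\subsubsection*{Result A \textup{(involution)}}
{\itshape Let $\psi$ be arbitrary.

\textup{(i)} Let $g$ be a $\psi$-metric and let $\cN$ be the parallel null subbundle defined by~$N$. Then $\Ric(g)$ is a divergence-free section of $S^2\cN$. Conversely, let $\rho$ be any analytic divergence-free section of $S^2\cN$, and suppose that $\rho-\Ric(g)=O(|w|^r)$ with $r\ge0$. Then there is a section $f=O(|w|^{r+2})$ of $S^2\cN$ such that $g+f$ is a $\psi$-metric with Ricci tensor~$\rho$.

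\textup{(ii)} The tableaux $K$ and $K^0$ have the same Spencer cohomology in all positive degrees. In particular, one is involutive if and only if the other is. In that case, imposing Ricci-flatness lowers each of $s_1,\dots,s_{n-1}$ by $\binom{k+1}2$ and lowers $s_n$ by $\binom k2$.}

\smallskip
With $\rho=0$, part (i) says that a jet of a $\psi$-metric on which the Ricci equations hold is always the jet of a Ricci-flat $\psi$-metric. Thus the Ricci-flat condition creates no new integrability conditions, and by (ii) it requires no new prolongations. This is the sense in which the two conditions are in involution.

The generality is governed by a cone in $V_\bbC=V\otimes\bbC$. For null $\xi\in V_\bbC$, put
\[
W_\xi=\{\eta\in V_\bbC:\eta\cdot\xi\cdot\psi=0\},\qquad \nu(\xi)=\dim W_\xi,
\]
and let $X$ be the set of null $\xi$ with $\nu(\xi)\ge2$. Let $m=\dim X$. If $m>0$, let $X_i$ be the $m$-dimensional components of~$X$, and let $\nu_i$ be the generic value of $\nu$ on~$X_i$. The graded dual $M^0$ of $K^0\otimes\bbC$ is a module over the polynomial functions on~$V_\bbC$. Its length $\lambda_i$ at the generic point of $X_i$ satisfies $\lambda_i\ge\binom{\nu_i}2$. I call $X_i$ \emph{reduced} if equality holds, and \emph{resonant} if $X_i$ is orthogonal to some~$X_j$, where $j=i$ is allowed. Put $\mu_i=\binom{\nu_i}2$ for resonant $X_i$ and $\mu_i=\lambda_i$ otherwise, and set
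\[
s_-=\sum_i\mu_i\deg X_i,\qquad s_+=\sum_i\lambda_i\deg X_i .
\]
Then $1\le s_-\le s_+$.

\subsubsection*{Result B \textup{(generality)}}
{\itshape Let $\psi$ be arbitrary. If $m=0$, then $\dim\cM^0_r$ is bounded. If $m>0$, then
\[
s_-\frac{r^m}{m!}-O(r^{m-1})\ \le\ \dim\cM^0_r\ \le\ s_+\frac{r^m}{m!}+O(r^{m-1}).
\]
Thus the number of variables is always $\dim X$. The number of functions is exactly~$s_+$, as for the linearized equations, provided that every resonant component is reduced.}

\smallskip
For $k=0$, let $\kappa$ be the generic value of $\nu$ on the null cone. For $k=1$, the spinor $\psi$ is a spinor of nullity zero for $N^\perp/N$, and $\kappa_0$ denotes its invariant~$\kappa$.

\subsubsection*{Result C \textup{(the explicit counts)}}
{\itshape If $k=0$, then $\kappa=1$ except when $\euh_\bbC$ is one of the following algebras, in its standard representation.
\[
\begin{array}{l|l|c}
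\euh_\bbC & n & \kappa\\ \hline
\eusl(U) & 2\dim U & 2\\
\eusp(U)\ltimes\Lambda^2_0U & 2\dim U\in\{8,12,16,\dots\} & 2\\
\eug_2 & 7 & 3\\
\euspin(7) & 8 & 4
\end{array}
\]
Here $U\subset V_\bbC$ is a maximal null subspace, and $\Lambda^2_0U$ is the kernel of a symplectic form on~$U$. The generality is as follows, where $(s;m)$ stands for $s$ functions of $m$ variables.
\[
\begin{array}{l|c|c}
\text{type} & \text{all $\psi$-metrics} & \text{Ricci-flat $\psi$-metrics}\\ \hline
k\ge2 & \bigl(\tfrac12k(k-1);\,n\bigr) & \bigl(k(k-1);\,n-1\bigr)\\
k=1 & (1;\,n-1) & \bigl(\kappa_0(\kappa_0+1);\,n-2\bigr)\\
k=0,\ \kappa\ge2 & \bigl(\kappa(\kappa-1);\,n-1\bigr) & \text{the same}
\end{array}
\]
If $k=0$ and $\kappa=1$, every $\psi$-metric is Ricci-flat and $m\le n-2$.}

\smallskip
One could ask for more than Result~A, namely that the two systems always pass Cartan's test. That is false.

\subsubsection*{Result D \textup{(failure of Cartan's test)}}
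{\itshape For every $j$ and each $k\in\{0,1\}$, there is a spinor of nullity $k$, in an irreducible real Clifford module of split signature, for which neither $K$ nor $K^0$ is involutive after $j$ prolongations.}

\smallskip
One point remains open. If some component is both resonant and nonreduced, I do not know whether the upper constant $s_+$ is always attained. By Result~C, this concerns only types with $k=0$ and $m\le n-2$.

\subsection{Sources of the methods}
The deformation $g+f$ extends Bryant's treatment of pure spinors. It is also used for ambient metrics in~\cite{ALLN}. Formal superpositions of plane waves are known in physics as perturbiners~\cite{RS,GJ}. The use of the Dirac operator to control deformations of parallel spinors goes back to Wang~\cite{Wa}. Hammerl~\cite{Ha} uses the generic dimension of $\euh\cap(\xi\w\xi^\perp)$, which here is $\nu-1$, to count ambient metrics with prescribed holonomy. He also relates its positivity to open orbits, as I do in \S\ref{sssec:irr}. The second algebra in Result~C gives null-K\"ahler metrics, and its count agrees with Dunajski's count for Ricci-flat null-K\"ahler metrics~\cite{Du}.

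\section{Algebraic background on spinors}

\subsection{Notation}
I identify $V$ with $V^*$ and $\Lambda^2V$ with $\euso(V)$, and use the Clifford relation $uv+vu=-2\la u,v\ra$. The bivector $v\w u$ acts on $V$ by $z\mapsto\la v,z\ra u-\la u,z\ra v$ and on $S$ by $\frac14(vu-uv)$. Hence
\begin{equation}\label{eq:scalar}
(v\w u)\cdot\psi=\tfrac12\la u,v\ra\,\psi\qquad(u\in N,\ v\in V).
\end{equation}
Let $e_a$ and $e^a$ be dual bases of~$V$. For an algebraic curvature tensor~$R$, real or complex, the first Bianchi identity gives the standard formula
\begin{equation}\label{eq:ricci}
\sum_a e^a\cdot R(e_a,v)\cdot\psi=\pm\tfrac12\Ric(v)\cdot\psi,
\end{equation}
with a sign depending on conventions. So the Ricci contraction maps $K_0$ into~$S^2N$.

The vectors that annihilate a nonzero complex spinor form a totally null subspace, its \emph{null space}. The spinor is \emph{pure} if this subspace is maximal. For the facts about pure spinors used below, see~\cite{Ch}.

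\subsection{The cone $X$}\label{ssec:cone}
The set $X$ is a closed algebraic cone that is stable under complex conjugation. Let $\xi$ be null and $\xi\notin N_\bbC$. Then $W_\xi$ is totally null and contains~$\xi$, and
\begin{equation}\label{eq:W}
W_\xi=\{\eta\in\xi^\perp:\xi\w\eta\in\euh_\bbC\}.
\end{equation}
If $\xi\in X$, then $W_\xi\subset X$, since $\xi\in W_\eta$ for every $\eta\in W_\xi$.

Suppose that $U\subset V_\bbC$ is $\euh$-invariant and that $\xi\notin U^\perp$. Choose $u\in U$ with $\la\xi,u\ra=1$. For $\eta\in W_\xi$, the vector $(\xi\w\eta)u=\eta-\la\eta,u\ra\xi$ lies in~$U$. Therefore
\begin{equation}\label{eq:WU}
W_\xi=\bbC\xi+(W_\xi\cap U).
\end{equation}

\subsubsection{Positive nullity}\label{sssec:pos}
Take $U=N_\bbC$. By \eqref{eq:scalar} and \eqref{eq:WU}, every null $\xi\notin N_\bbC^\perp$ has $W_\xi=\bbC\xi\oplus(N_\bbC\cap\xi^\perp)$, so $\nu(\xi)=k$. If $k\ge2$, then $X$ is the whole null cone.

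If $k=1$, it follows instead that $X\subset N_\bbC^\perp$. Put $V_0=N^\perp/N$. The subspace of $S$ annihilated by $N$ is a $\Cl(V_0)$-module, in which $\psi$ has nullity zero. For null $\xi\in N_\bbC^\perp\setminus N_\bbC$, the space $W_\xi$ contains $N_\bbC$, and $W_\xi/N_\bbC$ is the corresponding space for~$V_0$. Thus $X$ is the null cone of $N_\bbC^\perp$. It has dimension $n-2$ and degree~$2$, and the generic value of $\nu$ on it is $\kappa_0+1$. (If $\dim V_0\le3$, then $\kappa_0=1$.)

In neither case does a component of $X$ lie in $N_\bbC$.

\subsubsection{Nullity zero}\label{sssec:zero}
Suppose that $k=0$, in any dimension. \emph{If a nonzero decomposable complex bivector $b$ satisfies $b\cdot\psi\in\bbC\psi$, then its plane is totally null and $b\cdot\psi=0$.}

Indeed, if the plane were nondegenerate, with null basis $u,u'$, the eigenspaces of $b$ would be the kernels of $u$ and~$u'$, contrary to $k=0$. So $b=\xi\w\eta$ with $\eta$ null and orthogonal to~$\xi$. Then $b$ is nilpotent on $S\otimes\bbC$, so $\xi\eta\psi=0$. Since $\eta\psi\ne0$, the vector $\xi$ is null.

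\subsection{The types with $\kappa\ge2$}\label{ssec:class}
I now prove the first part of Result~C. Assume that $k=0$ and that $X$ is the whole null cone. There are two cases.

\subsubsection{No invariant null subspace}\label{sssec:irr}
Suppose that $\euh$ preserves no nonzero totally null subspace of~$V_\bbC$. Then every invariant subspace $U$ is nondegenerate. An element of $\euh_\bbC$ of rank two must lie in $\Lambda^2U$ or in $\Lambda^2U^\perp$, so the null cone lies in $U\cup U^\perp$. Hence $V_\bbC$ is irreducible and $\euh_\bbC$ is semisimple.

For generic null $\xi$, choose $\eta\in W_\xi\setminus\bbC\xi$. If $v\in\xi^\perp\setminus\eta^\perp$, then $(\xi\w\eta)v$ is a nonzero multiple of~$\xi$. Thus $\xi\in\euh_\bbC v$ on a dense constructible subset of the irreducible variety of pairs $(\xi,v)$ with $\xi\ne0$ null and $v\perp\xi$. For generic $v$, it follows that $\euh_\bbC v$ contains the generic null vector of $v^\perp$, so $\euh_\bbC v=v^\perp$. A compact real form of $\euh_\bbC$ therefore acts transitively on the unit sphere of a Euclidean real form of~$V_\bbC$.

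By the Montgomery--Samelson--Borel classification \cite[7.13]{Be}, the absolutely irreducible algebras with this property are $\euso(n)$, $\eusp(l)\oplus\eusp(1)$, $\euspin(9)$, $\eug_2$ and $\euspin(7)$. The first three are holonomy algebras of rank one symmetric spaces, whose Ricci tensors are nonzero. They are excluded by~\eqref{eq:ricci}.

Conversely, by \eqref{eq:W}, the number $\kappa$ depends only on $\euh_\bbC$, so for $\eug_2$ and $\euspin(7)$ it can be computed from the usual invariant spinor. Then $\xi\psi$ is a nonzero spinor of the $5$-dimensional space $\xi^\perp/\xi$, or a nonzero half-spinor of the $6$-dimensional one. Such spinors are pure, so $\kappa=3$ and $\kappa=4$ respectively.

\subsubsection{An invariant null subspace}
Suppose that $U\ne0$ is invariant and totally null. By \eqref{eq:WU}, the variety
\[
\{([\eta],\xi)\in\bbP U\times V_\bbC:\ \xi\in W_\eta\}
\]
dominates the null cone, which has dimension $n-1$. But $\dim\bbP U\le n/2-1$ and $\dim W_\eta\le n/2$. So $n=2l$, $\dim U=l$, and $\dim W_\eta=l$ for all nonzero $\eta\in U$. The generic fibre $\bbP(W_\xi\cap U)$ is finite, so $\kappa=2$. Note also that no hyperplane contains the generic~$W_\eta$.

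Choose a null complement $U^*$ and write $S\otimes\bbC=\Lambda U^*\otimes E$. Up to constant factors, $U$ acts by contraction and $U^*$ by exterior multiplication. Each $\eta\psi$ has the form $\delta\otimes\eb$ with $\delta$ pure. In a linear space of decomposable tensors, one of the two factors is fixed. It cannot be~$\delta$, because $W_\eta$ varies. Hence
\[
\psi=\varphi\otimes\eb+1\otimes\eb',
\]
where $\varphi$ has no constant term and $\iota_\eta\varphi$ is pure for all nonzero $\eta\in U$.

A pure spinor has the form $\exp(\iota_b)(\omega_1\w\dots\w\omega_j)$ with $b\in\Lambda^2U$, and its null space projects onto the span of the $\omega_i$ in~$U^*$. Let $\tau$ be the part of $\varphi$ of highest degree, say $j+1$. Then all the forms $\iota_\eta\tau$ are decomposable. If $\iota_{\eta_0}\tau=0$, the generic $W_\eta$ lies in~$\eta_0^\perp$, so $\eta_0=0$. Thus $j\ge1$, and the $\iota_\eta\tau$ form an $l$-dimensional linear space of decomposable $j$-forms. In any linear space of decomposable $j$-forms, either all members share a factor of degree $j-1$, or all lie in $\Lambda^j$ of a space of dimension $j+1$. The first alternative gives $l\le l-j+1$ and the second gives $l\le j+1$. So $\tau$ is a symplectic form or a volume form.

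If $\tau$ has degree~$2$, then $\varphi=\tau$, since a pure spinor has definite parity. If $\tau$ is a volume form and $l\ge3$, change the complement $U^*$ so that $\varphi$ has no part of degree $l-2$. The pure spinor $\iota_\eta\varphi$ then has no part of degree $l-3$, so it equals $\iota_\eta\tau$. After absorbing a constant into $\eb'$, again $\varphi=\tau$.

Since $U$ is invariant, an element of $\euh_\bbC$ is a sum $A+b$ with $A\in\eugl(U^*)$ and $b\in\Lambda^2U$. Here $A$ acts on $\Lambda U^*$ as the usual derivation minus $\frac12\tr A$, and $b$ acts by contraction. If $\tau$ is a volume form, the equation $(A+b)\psi=0$ gives $\tr A=0$ and then $b=0$. Thus $\euh_\bbC=\eusl(U)$.

If $\tau$ is symplectic and $l\ge4$, the equation says that $A=A_0+t\,\mathrm{Id}$ with $A_0$ symplectic, that $(4-l)t=0$, and that $(\iota_b\tau)\eb$ is a fixed nonzero multiple of $t\eb'$. If $t\ne0$, then $l=4$ and $\eb'\in\bbC\eb$. In that case $\psi$ is a single impure half-spinor in dimension~$8$, and its stabilizer $\euspin(7)$ does not preserve~$U$. Hence $t=0$ and $\euh_\bbC=\eusp(U)\ltimes\Lambda^2_0U$.

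Conversely, both algebras have $\kappa\ge2$, and hence $\kappa=2$. A generic null vector is $\xi=u+\omega$ with $u\in U$, $\omega\in U^*$ and $\omega(u)=0$. For $\eusl(U)$, one has $u\in W_\xi$. In the symplectic case, the vector $\eta\in U$ with $\iota_\eta\tau=\omega$ lies in~$W_\xi$. This completes the classification.

\section{Metrics with parallel spinor fields}

\subsection{Curvature and an upper bound}\label{ssec:upper}
Constant vector fields act on $K$ and $K^0$ by differentiation. The graded duals $M$ and $M^0$ of their complexifications are therefore modules over the ring $P=\bbC[\xi]$ of polynomial functions on~$V_\bbC$. Both are generated in degree~$0$. By the contracted Bianchi identity, the elements of $K^0$ are coclosed as well as closed, hence harmonic. So $Q$ annihilates~$M^0$.

The fibre of $M^0$ at $\xi$ is dual to the space $F_\xi$ of those $R\in K^0_0\otimes\bbC$ with $\xi\w R=0$. Let $\xi\ne0$ be null. By pair symmetry, such an $R$ has the form
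\[
R=\sum h^{ij}(\xi\w\eta_i)\otimes(\xi\w\eta_j),\qquad \xi\w\eta_i\in\euh_\bbC,
\]
where $h=\sum h^{ij}\eta_i\otimes\eta_j$ is symmetric and is determined in $S^2(V_\bbC/\xi)$. Its Ricci contraction is a nonzero multiple of
\[
(\tr h)\,\xi\otimes\xi-\xi\otimes h\xi-h\xi\otimes\xi .
\]
If this vanishes, then $h\xi\in\bbC\xi$, so the class of $h$ lies in $S^2(\xi^\perp/\xi)$. By~\eqref{eq:W},
\begin{equation}\label{eq:fibre}
F_\xi\simeq S^2(W_\xi/\xi)\qquad(\xi\text{ null},\ \xi\notin N_\bbC).
\end{equation}
Thus the support of $M^0$ lies in $X$ and agrees with $X$ outside $N_\bbC$. The generic fibre along $X_i$ has dimension $\binom{\nu_i}2$, which proves that $\lambda_i\ge\binom{\nu_i}2$. By the theory of the Hilbert polynomial, $K^0$ is finite-dimensional if $m=0$, and otherwise
\begin{equation}\label{eq:hilbert}
\dim K^0_r=s_+\frac{r^{m-1}}{(m-1)!}+O(r^{m-2}).
\end{equation}

For a $\psi$-metric, $\nabla^rR$ lies in $(V^*)^{\otimes r}\otimes K_0$ and satisfies the differentiated second Bianchi identity. The Ricci identities express its skew part in any two adjacent derivative slots as a polynomial in $R,\dots,\nabla^{r-2}R$. These equations define a tower of complex algebraic sets, in which each fibre at the $r$th stage is empty or a translate of $K_r\otimes\bbC$. The same holds in the Ricci-flat case with $K^0$ in place of~$K$. Hence
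\begin{equation}\label{eq:upper}
\dim\cM_r\le\sum_{j\le r}\dim K_j,\qquad \dim\cM^0_r\le\sum_{j\le r}\dim K^0_j .
\end{equation}
This proves the upper bounds in Result~B.

\subsection{Null deformations}\label{ssec:null}
Let $g$ have an orthonormal coframing $\theta$ with Levi-Civita form~$\alpha$, and a parallel totally null subbundle~$\cU$. Let $f$ be a section of $S^2\cU$, regarded as an endomorphism of square zero. Then $\tilde\theta=(1+\frac12f)\theta$ is orthonormal for $g+f$. The $1$-form $Df=df+[\alpha,f]$ takes values in $S^2\cU$, so
\[
d\tilde\theta+\alpha\w\tilde\theta=\tfrac12Df\w\theta=\tfrac12Df\w\tilde\theta .
\]
Write $(Df)_{ab}=f_{ab;c}\,\tilde\theta^c$. Substitution shows that the Levi-Civita form of $\tilde\theta$ is
\begin{equation}\label{eq:conn}
\tilde\alpha_{ab}=\alpha_{ab}+\tfrac12(f_{ac;b}-f_{bc;a})\,\tilde\theta^c .
\end{equation}

Now let $g$ be a $\psi$-metric, let $\alpha$ take values in~$\euh$, and let $\cU=\cN$. The correction in \eqref{eq:conn} takes values in $N\w V$. By \eqref{eq:scalar}, it acts on $\psi$ as a constant multiple of $f_{ac;}{}^a\,\tilde\theta^c$. This is the divergence of $f$, because the two coframings agree on~$\cN$. Thus \emph{$g+f$ is a $\psi$-metric whenever $\dv f=0$}.

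The divergence has constant coefficients in suitable coordinates. The parallel subbundle $\cN^\perp$ is integrable; let $x^1,\dots,x^k$ be independent first integrals. Their Hessians are symmetric and take values in $\cN$, so they lie in $S^2\cN$. Consequently the $x^i$ are harmonic, and their gradients are parallel along $\cN$ and commute. There are therefore coordinates $w=(x,y,z)$ in which the gradient of $x^i$ is $\p/\p y_i$. In these coordinates,
\begin{equation}\label{eq:div}
\dv\bigl(f_{ij}\,dx^idx^j\bigr)=\frac{\p f_{ij}}{\p y_j}\,dx^i .
\end{equation}
The $x^i$ have the same gradients for $g+f$. So \eqref{eq:div} also holds for each of the $\psi$-metrics $g+f$.

\subsection{The Ricci tensor}\label{ssec:ricci}
This subsection proves Result~A. There is nothing to prove if $k=0$, so assume that $k\ge1$. By \eqref{eq:ricci}, the Ricci tensor of a $\psi$-metric is a section of $S^2\cN$. It has trace zero, so it is divergence-free.

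\subsubsection{The linear problem}
Let $D_r$ be the space of symmetric $k$-by-$k$ matrices $(f_{ij})$ of homogeneous polynomials of degree~$r$ in $w$ that satisfy $\p f_{ij}/\p y_j=0$. Let $\upsilon_j\in P$ be the symbol of $\p/\p y_j$. Introduce indeterminates $t_1,\dots,t_k$ and put $\upsilon=\sum\upsilon_jt_j$. The complexified graded dual $\cD$ of $\bigoplus D_r$ has the free resolution
\begin{equation}\label{eq:res}
0\longrightarrow P[t]_1\xrightarrow{\ \upsilon\ }P[t]_2\longrightarrow\cD\longrightarrow0,
\end{equation}
where the subscripts denote degree in~$t$. In particular,
\begin{equation}\label{eq:dimD}
\dim D_r=\binom{k+1}2\binom{r+n-1}{n-1}-k\binom{r+n-2}{n-1}.
\end{equation}
A nondegenerate quadratic form in $n\ge3$ variables is prime in $P[t]$, and it does not divide~$\upsilon$. So multiplication by it is injective on~$\cD$. Dually, \emph{the wave operator $\Box$ of any constant metric maps $D_{r+2}$ onto~$D_r$.}

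\subsubsection{Prescribing the Ricci tensor}
Fix $g$ and $\rho$ as in Result~A(i). Let $E(f)$ be the matrix of $dx^idx^j$ components of $\Ric(g+f)-\rho$. For $j\ge1$, let $\cE_j$ be the set of $j$-jets of $f$, at points $o$ near~$0$, such that
\[
\p f_{il}/\p y_l=O(|w-o|^j),\qquad E(f)=O(|w-o|^{j-1}).
\]
Then $\cE_2$ is a second order system whose prolongations are the $\cE_j$ with $j>2$. I claim that each $\cE_{j+1}\to\cE_j$ is a surjective affine bundle.

Represent a point of $\cE_j$ by its Taylor polynomial~$f$. By \eqref{eq:div}, this $f$ is exactly divergence-free, so $g+f$ is a $\psi$-metric. Hence $E(f)$ is divergence-free, and its Taylor term $E_{j-1}$ of degree $j-1$ lies in~$D_{j-1}$. An extension of the jet is obtained by adding some $f'\in D_{j+1}$, centred at~$o$. With respect to the constant metric $(g+f)(o)$, the tensor $f'$ has zero trace and zero divergence. The usual formula for the linearized Ricci tensor then gives
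\[
E(f+f')=E(f)-\tfrac12\Box f'+O(|w-o|^j),
\]
where $\Box$ belongs to that constant metric. So the extensions in $\cE_{j+1}$ are the solutions of $\Box f'=2E_{j-1}$. They form a nonempty affine space of dimension $\dim D_{j+1}-\dim D_{j-1}$, which proves the claim.

Thus $\cE_2$ is formally integrable. Goldschmidt's form of the Cartan--K\"ahler theorem \cite[Theorem 9.1]{Go} says that a formally integrable analytic system has an analytic solution through each point of each of its prolongations. The zero jet at $0$ lies in $\cE_{r+1}$, and it extends to $\cE_{r+2}$. This gives a solution $f=O(|w|^{r+2})$ and proves Result~A(i).

\subsubsection{Cartan's test}
The Ricci contraction maps $K_r$ into $D_r$, with kernel~$K^0_r$. It is onto. Indeed, if $g_0$ is flat and $f\in D_{r+2}$, then $g_0+tf$ is a $\psi$-metric. The $t$-derivative of its curvature at $t=0$ lies in $K_r$ and has Ricci contraction $-\frac12\Box f$. So there is an exact sequence
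\begin{equation}\label{eq:ses}
0\longrightarrow\cD\longrightarrow M\longrightarrow M^0\longrightarrow0 .
\end{equation}
The Spencer group $H^{j,i}(K)$ is the cohomology of
\[
K_{j+1}\otimes\Lambda^{i-1}V^*\longrightarrow K_j\otimes\Lambda^iV^*\longrightarrow K_{j-1}\otimes\Lambda^{i+1}V^* .
\]
Its complexification is dual to $\Tor^P_i(M,\bbC)_{i+j}$. By Serre's criterion \cite[Chapter VIII]{BCGGG}, the tableau $K_{j+1}\subset V^*\otimes K_j$ is involutive exactly when $H^{r,i}(K)=0$ for all $r>j$ and all~$i$.

By \eqref{eq:res}, the group $\Tor_i^P(\cD,\bbC)_{i+j}$ vanishes unless $j=0$. The long exact sequence of \eqref{eq:ses} now gives $H^{j,i}(K^0)\simeq H^{j,i}(K)$ for all $j\ge1$. The characters of an involutive tableau are determined by $\dim K_{r+1}=\sum_js_j\binom{r+j-1}{j-1}$. Since $\dim K_r-\dim K^0_r$ is given by \eqref{eq:dimD}, the characters change as stated. This proves Result~A(ii).

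\subsection{Superposition of plane waves}\label{ssec:waves}
I now prove the lower bound in Result~B, so assume that $m>0$. The plan is to build a formal family of Ricci-flat $\psi$-metrics from solutions of the linearized equations, and then to show that every polynomial vanishing on $\cM^0_r$ vanishes on this family.

\subsubsection{Waves}
Let $X_i^\circ$ be obtained from $X_i$ by removing $N_\bbC$, the singular locus of~$X$, the other associated varieties of~$M^0$, and the locus where $\nu>\nu_i$. For $\xi\in X_i^\circ$, the linear space $W_\xi\subset X$ passes through~$\xi$, so
\begin{equation}\label{eq:WinX}
W_\xi\subset X_i .
\end{equation}

Put $\cF_\xi=\bbC[w]\exp\la\xi,w\ra$. A \emph{wave of momentum} $\xi\in X_i^\circ$ is an element $R\in K_0^0\otimes\cF_\xi$ that is closed as a $2$-form. If $X_i$ is resonant, I require in addition that $R$ be a constant tensor times $\exp\la\xi,w\ra$.

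For $\xi\neq0$, the de~Rham complex with coefficients in $\cF_\xi$ is exact. Thus a wave is $R=d\dot\alpha$ with $\dot\alpha$ valued in $\euh_\bbC$, and the first Bianchi identity gives $\dot\alpha\w dw=-d\dot\theta$. So $R$ is the linearized curvature of a perturbation $\dot\theta$ of the flat coframing, with coefficients in~$\cF_\xi$. If $X_i$ is resonant, \eqref{eq:fibre} allows the choice
\begin{equation}\label{eq:plain}
\dot\theta=\tfrac12\exp\la\xi,w\ra\,h\,dw,\qquad h\in S^2W_\xi .
\end{equation}

Let $\eup_i$ be the ideal of $X_i$. Closed elements of $K^0_0\otimes\cF_\xi$ are the same thing as module maps $M^0\to\cF_\xi$, and $\cF_\xi$ is the injective hull of the residue field at~$\xi$. Suppose that $X_i$ is not resonant. Then the common kernel of the waves of any one momentum $\xi\in X_i^\circ$ is the kernel of localization at~$\xi$, which is the kernel of $M^0\to M^0_{\eup_i}$. Suppose that $X_i$ is resonant. Then the common kernel of all waves with momenta in $X_i^\circ$ is the kernel of $M^0\to M^0_{\eup_i}/\eup_iM^0_{\eup_i}$. The quotient of $M^0$ by the intersection of all these kernels is graded, is supported on $\bigcup X_i$, and has length $\mu_i$ at~$\eup_i$.

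Fix $r$, and let $L$ be the span of the $r$-jets at $0$ of all waves. It is dual to the part of this quotient in degrees at most~$r$. Hence
\begin{equation}\label{eq:dimL}
\dim L=s_-\frac{r^m}{m!}+O(r^{m-1}).
\end{equation}

\subsubsection{The choice of momenta}
Choose a finite list of momenta whose waves span~$L$. This property survives small perturbations of the momenta within their components. For each $t\in\bbN$, take such a perturbation and append its complex conjugate, obtaining a list~$\Xi_t$.

A \emph{packet} $I$ is a nonempty finite set of momenta taken from distinct lists, and $\xi_I$ is their sum. Call $I$ \emph{orthogonal} if the components containing any two distinct members are orthogonal. The number $Q(\xi_I)$ is twice the sum of the inner products of the pairs of members. If $I$ is not orthogonal, this is not identically zero as the members vary, as one sees by rescaling them separately. By Baire's theorem, the lists can be chosen so that
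\begin{equation}\label{eq:nonres}
Q(\xi_I)\ne0\qquad\text{for every packet $I$ that is not orthogonal.}
\end{equation}

Attach a wave to each momentum, and conjugate waves to conjugate momenta. Let $v_t$ be the $r$-jet of the sum of the waves attached to~$\Xi_t$. It can be any real element of~$L$. Choose the waves so that any $\dim L$ of the $v_t$ form a basis of~$L$.

\subsubsection{The recursion}
Introduce a variable for each momentum, and declare the product of any two variables from the same list to be zero. In particular, their squares vanish. Let $\epsilon^I$ be the monomial of a packet~$I$. I seek a coframing
\[
\theta=dw+\sum_I\epsilon^I\theta_I,
\]
where $\theta_I$ has coefficients in $\cF_{\xi_I}$, whose Levi-Civita form $\alpha$ takes values in $\euh_\bbC$ and whose Ricci tensor vanishes. The conditions at order $\epsilon^I$ involve only the $\theta_J$ with $J\subset I$. In checking them, set all variables outside $I$ equal to zero.

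If $I$ has one member, take for $\theta_I$ the perturbation $\dot\theta$ of the attached wave.

If $I$ is orthogonal and has several members, take $\theta_I=0$. All the components involved are resonant. By \eqref{eq:WinX}, the spaces $W_\xi$ with $\xi\in I$ span a totally null subspace~$U$. By \eqref{eq:plain}, $\theta=(1+\frac12f)dw$, where $f$ takes values in $S^2U$ and is constant along~$U$. Then \eqref{eq:conn} reduces to
\[
\alpha_{ab}=\tfrac12(\p_bf_{ac}-\p_af_{bc})\,dw^c .
\]
This form takes values in $\sum\xi\w W_\xi\subset\euh_\bbC$. Its curvature lies in $\Lambda^2U\otimes\Lambda^2U$, so it has zero Ricci contraction.

Finally, suppose that $I$ is not orthogonal and that the conditions hold at all lower orders. By \eqref{eq:nonres}, the flat operators $\Box$ and $\mathsf D=\sum e^a\cdot\p_a$ are invertible on $\cF_{\xi_I}$ and $\cF_{\xi_I}\otimes S$ respectively. Begin with $\theta_I=0$. Then $\Ric=\epsilon^I\rho$. Since $\epsilon^I$ is annihilated by every variable, the contracted Bianchi identity reads $\dv\rho=\frac12d\tr\rho$, with the flat divergence. The tensor $h=2\Box^{-1}\rho$ satisfies the same equation, so its linearized Ricci tensor is $-\frac12\Box h=-\rho$. Adding $\epsilon^Ih$ to the metric therefore makes it Ricci-flat.

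After this correction, $\alpha\cdot\psi=\epsilon^I\chi$, where $\chi$ is a $1$-form with values in $\euso(V_\bbC)\cdot\psi$. The curvature applied to $\psi$ is $\epsilon^Id\chi$. Since the Ricci tensor vanishes, \eqref{eq:ricci} gives
\[
\mathsf D\chi_b=\p_b\Bigl(\sum_a e^a\cdot\chi_a\Bigr).
\]
Hence $\chi=d\sigma$, with $\sigma=\mathsf D^{-1}\sum e^a\cdot\chi_a$. As $d$ is injective on $\cF_{\xi_I}$, the function $\sigma$ also takes values in $\euso(V_\bbC)\cdot\psi$. Write $\sigma=\beta\cdot\psi$ with $\beta\in\euso(V)\otimes\cF_{\xi_I}$. Replacing $\theta$ by $(1+\epsilon^I\beta)\theta$ leaves the metric unchanged and replaces $\alpha$ by $\alpha-\epsilon^Id\beta$, which annihilates~$\psi$. This completes the recursion.

Make conjugate choices for conjugate packets, and then set all the variables of the list $\Xi_t$ equal to a single variable~$\epsilon_t$. The result is a solution with coefficients in $\cA[[w]]$. Here $\cA$ is the ring of real formal series $\sum a_T\epsilon^T$, indexed by the finite subsets $T\subset\bbN$, with $\epsilon_t^2=0$.

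\subsubsection{Removing the nilpotents}
Fix a nonprincipal ultrafilter on~$\bbN$. Say that a property holds for \emph{almost all} $j$-element sets if, for almost all $t_1$, for almost all $t_2$, \dots, for almost all $t_j$, it holds for $\{t_1,\dots,t_j\}$. If it does, then for each $j'>j$, almost every $j'$-element set has the property for all of its $j$-element subsets.

For $a\in\cA$ and each $j$, the coefficients $a_T$ with $|T|=j$ are almost all positive, almost all negative, or almost all zero. Call $a$ \emph{negligible} if the last alternative holds for every~$j$. Otherwise give $a$ the sign that occurs in the first degree where it fails. The formula $(ab)_T=\sum_{T'\subset T}a_{T'}b_{T\setminus T'}$ shows that the negligible elements form an ideal and that signs multiply. Sums of positive elements are positive. So the quotient $\cB$ of $\cA$ by the negligible elements is an ordered integral domain containing~$\bbR$.

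Choose $\dim L$ components of $(R,\dots,\nabla^rR)$ that restrict to coordinates on~$L$. For the formal solution, their values at $w=0$ have no constant term, and their linear term is $\sum\epsilon_tv_t$. \emph{These values are algebraically independent over $\bbR$ in~$\cB$.} To see this, substitute them into a nonzero polynomial whose lowest homogeneous part $\Phi_j$ has degree~$j$. For $|T|=j$, the coefficient of $\epsilon^T$ is $j!$ times the polarization of~$\Phi_j$, evaluated on the $v_t$ with $t\in T$. A nonzero linear form on $L$ vanishes on only finitely many~$v_t$. By induction on $j$, this coefficient is nonzero for almost all~$T$.

\subsubsection{Analytic solutions}
Regard the entries of $\theta$, of its inverse matrix, and of $\alpha$ as unknown functions. The equations for a Ricci-flat $\psi$-metric are then real differential polynomials with constant coefficients, and so are the components of each $\nabla^jR$. Let $\euq$ be the ideal of all such polynomials that vanish on the solution in $\cB[[w]]$. It contains the equations. It is a prime differential ideal, and it stays prime over $\bbC$, since $\cB\otimes\bbC$ is a domain. Let $Z_j$ be the variety of $j$-jets defined by the elements of $\euq$ of order at most~$j$.

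I use two classical theorems. The first is generic involutivity, in Malgrange's form~\cite{Ma}: for a prime differential ideal and all large~$j$, a dense Zariski-open subset of $Z_j$ is a smooth involutive system of order~$j$. The second is the Artin--Lang theorem \cite[\S4.1]{BCR}: an irreducible variety over $\bbR$ whose function field can be ordered has Zariski-dense real points. The second theorem applies to $Z_j$, because $\cB[[w]]$ can be ordered.

By the Cartan--K\"ahler theorem, the jets of real-analytic solutions of $Z_j$ are therefore Zariski-dense in~$Z_j$. For large $j$, these solutions are Ricci-flat $\psi$-metrics. Since the equations are translation invariant, any polynomial that vanishes on $\cM^0_r$ defines an element of~$\euq$. The algebraic independence just proved now gives $\dim\cM^0_r\ge\dim L$. Together with \eqref{eq:dimL}, this proves Result~B.

\subsection{The explicit counts}
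It remains to prove the second table of Result~C.

\subsubsection{The full null cone}
Suppose that $k\ge2$, or that $k=0$ and $\kappa\ge2$. Then $X$ is the null cone, of degree~$2$ and dimension $n-1$. Its ideal is generated by~$Q$, which annihilates $M^0$, so $X$ is reduced. Hence $s_-=s_+=\nu(\nu-1)$, where the generic value $\nu$ is $k$ or $\kappa$ respectively. If $k=0$ and $\kappa=1$, then $X$ is a proper subvariety of the null cone, so $m\le n-2$.

\subsubsection{Nullity one}\label{sssec:one}
By \S\ref{sssec:pos}, here $m=n-2$ and
\[
s_-\ge2\binom{\kappa_0+1}2=\kappa_0(\kappa_0+1).
\]
I must show that $s_+$ is at most this number.

Write $V=\bbR\ell\oplus V_0\oplus\bbR\ell'$, where $N=\bbR\ell$, the vector $\ell'$ is null, and $\la\ell,\ell'\ra=1$. Use coordinates $y,z,x$ along the three summands. Let $\euh_0\subset\hat\euh_0\subset\Lambda^2V_0$ be the stabilizers of $\psi$ and of the line~$\bbR\psi$. By \eqref{eq:scalar}, the elements of $\euh$ are the bivectors
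\[
c\,\ell'\w\ell+b+\ell\w v\qquad(b\in\Lambda^2V_0,\ v\in V_0)
\]
with $b\cdot\psi=-\frac12c\,\psi$. So $b\in\hat\euh_0$, and $c=0$ exactly when $b\in\euh_0$.

For $R\in K^0_r$, let $\bar R$ be the $\hat\euh_0$-valued $2$-form obtained by taking the $b$-component of its values. Pair symmetry gives $R(\ell,u)=0$ for $u\in\ell^\perp$. The first Bianchi identity then gives $R(u,v)\ell=0$ for $u,v\in\ell^\perp$, and pair symmetry gives $\bar R(\ell,\ell')=0$. Thus $\bar R$ is a closed $2$-form in the variables $x,z$ alone, and it takes values in $\euh_0$ on pairs of vectors in~$V_0$.

I bound $K^0_r$ in three steps. Each contributes at most $c\,r^{n-3}/(n-3)!+O(r^{n-4})$ to its dimension, for a constant $c$ that I will give. If $\dim V_0\le3$, then $\hat\euh_0=0$ by \S\ref{sssec:zero}, and the first two steps contribute nothing.

First, the restriction of $\bar R$ to the slices of constant $x$ is a polynomial in $x$ with coefficients in the tableau $K$ of~$\euh_0$. This tableau is Ricci-flat, since $\psi$ has nullity zero on~$V_0$. By \S\ref{ssec:upper}, its dual is a module over the null cone of $V_0$ of generic rank $\binom{\kappa_0}2$. So $c=\kappa_0(\kappa_0-1)$.

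Second, if this restriction vanishes, then $\bar R=dx\w dF$ for an $\hat\euh_0$-valued polynomial $F(x,z)$. By the first Bianchi identity, $F$ is closed as a $2$-form on each slice. Write $F\cdot\psi=u\psi$ and apply the Dirac operator of~$V_0$. Since $\psi$ has nullity zero on~$V_0$, the codifferential of $F$ on the slice is a constant multiple of~$d_zu$. Hence $F$ is harmonic in~$z$. So the closed $\hat\euh_0$-valued $2$-forms on $V_0$ are also dual to a module over the null cone. By \S\ref{sssec:zero}, its fibre at $\xi$ is dual to $\xi\w W_\xi$, which has generic dimension $\kappa_0-1$. So $c=2(\kappa_0-1)$.

Third, if $\bar R=0$, then $R=\sum T^{ab}(\ell\w e_a)\otimes(\ell\w e_b)$ with $e_a\in V_0$. Closedness makes $T$ the $z$-Hessian of a polynomial in $x,z$. Ricci-flatness makes this polynomial harmonic in~$z$. So $c=2$.

The three constants add up to $\kappa_0(\kappa_0+1)$, as required.

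\subsubsection{Without the Ricci-flat condition}
Let $k\ge1$. By \eqref{eq:upper} and \eqref{eq:ses},
\[
\dim\cM_r\le\sum_{j\le r}\bigl(\dim D_j+\dim K^0_j\bigr).
\]
On the other hand, the metrics $g_0+f$ with $f\in\bigoplus_{j\le r}D_{j+2}$ define a polynomial map into~$\cM_r$. Its differential at $f=0$ has rank at least $\sum_{j\le r}\dim D_j$, because $\Box$ is onto. The terms $\dim K_j^0$ are of lower order than $\dim D_j$. So \eqref{eq:dimD} gives $\binom k2$ functions of $n$ variables if $k\ge2$, and one function of $n-1$ variables if $k=1$. This completes the proof of Result~C.

\subsubsection{The cases left open by Bryant}
A half-spinor in signature $(5,1)$ has $k=1$ and $\euh_0=\eusu(2)$, so $\kappa_0=2$. The Ricci-flat metrics depend on six functions of four variables. Without the Ricci-flat condition there is one function of five variables. (The count in \cite{Br00} has two. One of them is absorbed by the freedom, noted there, to add a function of five variables to a null coordinate.)

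A null spinor in signature $(4,2)$ has $k=2$. The metrics depend on one function of six variables, and the Ricci-flat ones on two functions of five variables.

A null spinor in signature $(10,1)$ has $k=1$ and $\euh_0=\euspin(7)\subset\euso(9)$, so $\kappa_0=1$. The Ricci-flat metrics depend on two functions of nine variables.

The formula $\nu(\nu-1)$ also explains the coincidence in signature $(4,3)$ that prompted Bryant's question. There $\xi\cdot\psi$ is pure for generic null $\xi$, whatever the type of~$\psi$, so the count is always six functions of six variables. As a further check, take $\euh=\eusp(l)$. Then $X$ is the cone over the Segre variety $\bbP^{2l-1}\times\bbP^1$, which has degree~$2l$, and $\nu=2$. This gives the known $2l$ functions of $2l+1$ variables.

\subsection{Types that fail Cartan's test}
I finish with the proof of Result~D. It suffices to find, for each of the two nullities, examples in which $H^{j,i}(K^0)\ne0$ for some $i$, with $j$ arbitrarily large. Result~A(ii) then gives the same for~$K$.

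\subsubsection{A system of spinors}
Let $l\ge5$, let $V=\bbR^{2l,2l}$, and let $u_1,\dots,u_l$, $v_1,\dots,v_l$ be a basis of a maximal null subspace~$U$. Put
\[
\eua=\operatorname{span}\{u_a\w v_b+u_b\w v_a:\ a\ne b\}\subset\Lambda^2U .
\]
Let $\psi$ be the class of $1$ in $\Cl(V)/\Cl(V)\eua$. Write $\Cl_{\le2}(V)$ for the elements of filtration degree at most~$2$. Since $\Cl(V)=\Lambda U^*\cdot\Lambda U$, the annihilator of $\psi$ in $\Cl_{\le2}(V)$ is exactly~$\eua$. So $k=0$ and $\euh=\eua$.

A nonzero symmetric matrix with zero diagonal has rank at least two. Hence $\eua_\bbC$ contains no nonzero decomposable bivector, so $m=0$ and $K^0_r=0$ for large~$r$. Now let $\Pi=\prod_a\la v_a,w\ra$, and let subscripts denote derivatives with respect to the coordinates $\la v_a,w\ra$. The tensor
\[
R=\sum\Pi_{abcd}\,(u_a\w v_b)\otimes(u_c\w v_d)
\]
takes values in $S^2\eua$, because $\Pi$ is squarefree. It satisfies both Bianchi identities, by the symmetry of the derivatives. So it is a nonzero element of~$K^0_{l-4}$. If $j\ge l-4$ is the last degree in which $K^0_j\ne0$, then $H^{j,n}(K^0)\ne0$.

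\subsubsection{A single spinor}
Write $\psi=(\psi_1,\dots,\psi_t)$, with each $\psi_i$ in the irreducible module $\Delta$ of $\Cl(V)$. Let $\Delta'=\bbR^{2^b}$ be the irreducible module for $V'=\bbR^{b,b}$. The Clifford monomials $\gamma_J$ act on $\Delta'$ by orthogonal matrices, which are traceless for $J\ne\emptyset$.

Choose $\chi_1,\dots,\chi_t\in\Delta'$ with independent random entries $\pm2^{-b/2}$. There are $O(b^2)$ unit vectors $\gamma_J\chi_i$ with $|J|\le2$. The inner product of any two of them has mean square at most~$2^{1-b}$. So for large $b$ there is a choice for which their Gram matrix is close to the identity, and they are then linearly independent.

Put $\Psi=\sum\psi_i\otimes\chi_i\in\Delta\otimes\Delta'$. This is the irreducible module for $V\oplus V'$, in which $v'\in V'$ acts as $\Gamma\otimes v'$, with $\Gamma$ the parity operator. An element of $\Cl_{\le2}(V\oplus V')$ is a sum $\sum c_J\gamma_J$ with $c_J\in\Cl_{\le2-|J|}(V)$. By linear independence, it annihilates $\Psi$ exactly when $c_J\Gamma^{|J|}\psi=0$ for every~$J$. This forces $c_\emptyset\in\eua$ and $c_J=0$ for $J\ne\emptyset$. Thus $\Psi$ has nullity zero and stabilizer~$\eua$. The preceding argument applies unchanged and proves Result~D for $k=0$.

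\subsubsection{Nullity one}
Put $V_0=V\oplus V'$. In the irreducible module for $V_0\oplus\bbR^{1,1}$, place $\Psi$ in the subspace annihilated by a null vector $\ell\in\bbR^{1,1}$. The resulting spinor has $k=1$ and $\euh_0=\eua$.

Use the coordinates of \S\ref{sssec:one}. Let $R(z)$ be a nonzero element of the tableau of $\eua$ in its last nonzero degree~$j$, and let $dz$ be the volume form of~$V_0$. Since $R$ does not depend on~$x$, the element
\[
R\otimes(dy\w dz)\in K^0_j\otimes\Lambda^{n-1}
\]
is a Spencer cocycle. If it were a coboundary, then $R$ would be a sum of $y$-derivatives and $z$-derivatives of elements $R'\in K^0_{j+1}$. By \S\ref{sssec:one}, each $\bar R'$ is independent of $y$, and its restriction to the slice $x=0$ lies in the tableau of $\eua$ in degree $j+1$, which is zero. This would give $R=0$. Hence $H^{j,n-1}(K^0)\ne0$, and Result~D is proved.

\begin{thebibliography}{99}

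\bibitem{AGK} B.~Ammann, J.~Gl\"ockle and K.~Kr\"oncke, \emph{On pp-waves with lightlike parallel spinors}, arXiv:2602.14821.

\bibitem{AKM} B.~Ammann, K.~Kr\"oncke and O.~M\"uller, \emph{Construction of initial data sets for Lorentzian manifolds with lightlike parallel spinors}, arXiv:1903.02064.

\bibitem{AMM} B.~Ammann, A.~Moroianu and S.~Moroianu, \emph{The Cauchy problems for Einstein metrics and parallel spinors}, Comm. Math. Phys. \textbf{320} (2013), 173--198.

\bibitem{ALLN} I.~M. Anderson, T.~Leistner, A.~Lischewski and P.~Nurowski, \emph{Conformal Walker metrics and linear Fefferman--Graham equations}, arXiv:1609.02371.

\bibitem{BLL} H.~Baum, T.~Leistner and A.~Lischewski, \emph{Cauchy problems for Lorentzian manifolds with special holonomy}, arXiv:1411.3059.

\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

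\bibitem{Br87} R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. \textbf{126} (1987), 525--576.

\bibitem{Br00} R.~L. Bryant, \emph{Pseudo-Riemannian metrics with parallel spinor fields and vanishing Ricci tensor}, arXiv:math/0004073.

\bibitem{BCGGG} R.~L. Bryant, S.-S. Chern, R.~B. Gardner, H.~L. Goldschmidt and P.~A. Griffiths, \emph{Exterior differential systems}, Springer, 1991.

\bibitem{Ch} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem{Du} M.~Dunajski, \emph{Null K\"ahler geometry and isomonodromic deformations}, arXiv:2010.11216.

\bibitem{Go} H.~Goldschmidt, \emph{Integrability criteria for systems of nonlinear partial differential equations}, J. Differential Geom. \textbf{1} (1967), 269--307.

\bibitem{GJ} H.~Gomez and R.~Lipinski Jusinskas, \emph{Multiparticle solutions to Einstein's equations}, arXiv:2106.12584.

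\bibitem{Ha} M.~Hammerl, \emph{Ambient metrics with prescribed holonomy}, arXiv:2612.22578.

\bibitem{Le} T.~Leistner, \emph{On the classification of Lorentzian holonomy groups}, J. Differential Geom. \textbf{76} (2007), 423--484.

\bibitem{Ma} B.~Malgrange, \emph{Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses \textbf{19}, Soc. Math. France, 2005.

\bibitem{RS} A.~A. Rosly and K.~G. Selivanov, \emph{Gravitational SD perturbiner}, arXiv:hep-th/9710196.

\bibitem{Wa} M.~Y. Wang, \emph{Preserving parallel spinors under metric deformations}, Indiana Univ. Math. J. \textbf{40} (1991), 815--844.

\end{thebibliography}

\end{document}
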